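\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ppt{\frac{\partial}{\partial t}}
\def\RR{{\mathrm R}}
\def\Rc{{\mathrm{Rc}}}
\def\Rm{{\mathrm{Rm}}}

\begin{document}

\title[Maximum Principle and Conditions to Extend Ricci Flow]
{The Maximum Principle and Logarithmic Conditions to Extend Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
X. Cao and H. Tran showed that a Ricci flow on a closed manifold continues
past a finite time if $\sup|\Rc|/(\ln(1+\sup|\Rm|))^p$ is integrable up to
that time for some $0\leq p\leq 1$. We give a short proof by the scalar maximum
principle, applying one differential inequality first to $\Rm$ and then to
$\Rc$. It needs no noncollapsing theorem, compactness theorem or Moser
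iteration. We also include a brief proof of their companion result on
scalar curvature.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Consider a smooth solution $g(t)$, $0\leq t<T<\infty$, of the Ricci flow
$$\ppt g=-2\Rc$$
on a closed manifold $M^n$. We call it maximal if it has no smooth
continuation past $T$. A basic problem is to decide which curvature
quantities are forced to diverge along a maximal solution.\\

R. Hamilton \cite[Theorem 14.1]{H3} proved that $|\Rm|$ is unbounded on
every maximal solution, and N. Sesum \cite{sesum} obtained the same
conclusion for $|\Rc|$. B. Wang \cite{wang} and F. He \cite{he} showed that
even the time integral of $\sup_M|\Rc|$ is infinite. X. Cao and H. Tran
\cite{ct} then gained a logarithm. Both of their proofs depend on Wang's gap
estimate \cite[Lemma 3.2]{wang}, which says that this integral increases by
a definite amount whenever the curvature doubles. Wang derives the estimate
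from Hamilton's compactness theorem \cite{Hcomp} and a Gromov--Hausdorff
comparison of balls, for flows that are noncollapsed in the sense of
G. Perelman \cite{perelman}. X. Chen and Wang \cite{cw} simplified his
estimates and removed the dependence on the noncollapsing constant. Under
the stronger assumption that $|\Rc|$ is bounded, there are direct curvature
estimates by B. Kotschwar, O. Munteanu and J. Wang \cite{kmw} and by
S.-Y. Hsu \cite{hsu}. These combine $L^p$ bounds with Moser or De Giorgi
iteration.\\

The purpose of this note is to prove the theorem of Cao and Tran directly.
Besides Hamilton's criterion above, we use only the evolution equations of
curvature and the scalar maximum principle. As in \cite{wang,ct}, we write
$$Q(t)=\max_{M\times\{t\}}|\Rm|,\qquad P(t)=\max_{M\times\{t\}}|\Rc|.$$
An integrand below is taken to be zero wherever its numerator vanishes.

\begin{theorem}[{\cite[Theorem 1.1]{ct}}]\label{mt1}
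Suppose that a Ricci flow $g(t)$, $0\leq t<T<\infty$, on a closed manifold
satisfies
$$\int_0^T\frac{P(t)}{(\ln(1+Q(t)))^p}\,dt<\infty$$
for some $p\in[0,1]$. Then it extends smoothly past $T$.
\end{theorem}

The idea is to rescale until $\Rm$ is small in $C^2$, rather than of unit
size. Diffusion then dominates all reaction terms. As a result, the time
integral of the $C^2$ norm of $\Rc$ is controlled by $\int P\,dt$ and a
small initial term, however long the time interval is. This norm in turn
bounds the speed at which $|\Rm|$ can grow at a fixed point.

Several ingredients are borrowed. Adding the squared norms of successive
derivatives is Bernstein's method, used for the Ricci flow by S. Bando
\cite{bando} and W.-X. Shi \cite{shi}; for estimates of this kind on the
Ricci tensor, see for instance \cite[Appendix A]{do}. That the variation of
$\Rm$ can be written in terms of $\nabla^2\Rc$ is also the starting point of
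\cite{kmw}. The gap estimate, and its summation over curvature scales, come
from \cite{wang} and \cite[Section 3]{ct}. Our contribution is the
elementary proof of such a gap, Lemma \ref{gap}.\\

Cao and Tran also give a condition on the scalar curvature $\RR$, for a class
of flows defined through their blow-up limits. By a \emph{singularity model}
of a maximal solution we mean a complete, smooth, pointed limit, for
$s\in(-\infty,0]$, of a sequence
\begin{equation}\label{blowup}
\bigl(M,\lambda_j\,g(t_j+s/\lambda_j),x_j\bigr),\qquad
\lambda_j=|\Rm|(x_j,t_j)=\max_{[0,t_j]}Q\to\infty.
\end{equation}

\begin{definition}[\cite{ct}]\label{unigrowth}
A Ricci flow on a closed manifold has \textbf{uniform growth} if it becomes
singular at a finite time and none of its singularity models has
$\RR\equiv0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{ct}}]\label{mt2}
Suppose that a Ricci flow with uniform growth is smooth on $M\times[0,T)$
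and satisfies
$$\int_0^T\int_M\frac{|\RR|^{n/2+1}}{(\ln(1+|\RR|))^p}\,d\mu\,dt<\infty$$
for some $p\in[0,1]$. Then it extends smoothly past $T$.
\end{theorem}

Section 2 contains the differential inequality and the gap estimate. In
Section 3 we sum over time slices and obtain Theorem \ref{mt1}. Section 4,
which is independent of the other two and is included for completeness,
treats Theorem \ref{mt2}.

\section{Maximum Principle Inequalities}

In this section we bound $\int P\,dt$ from below on any interval over which
the curvature grows by a large factor. Let $\Box=\ppt-\Delta$. As usual,
$A*B$ denotes a linear combination of metric contractions of $A\otimes B$,
with coefficients depending only on $n$ and the ranks of the tensors.

We recall the standard identities for a Ricci flow; see
\cite[Sections 7 and 13]{H3} or \cite[Chapters 2 and 3]{topping}. Both
$S=\Rm$ and $S=\Rc$ satisfy an equation of the form
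\begin{equation}\label{heat}
\Box S=\Rm*S,
\end{equation}
and every smooth time-dependent tensor $A$ satisfies
\begin{align}
\Box\nabla A&=\nabla\Box A+\Rm*\nabla A+\nabla\Rm*A,\label{commute}\\
\Box|A|^2&=2\langle A,\Box A\rangle-2|\nabla A|^2+\Rm*A*A.\label{norm}
\end{align}
The first variation formula for curvature, in the direction $-2\Rc$, gives
\begin{equation}\label{variation}
\ppt|\Rm|^2=\Rm*\nabla^2\Rc+\Rm*\Rm*\Rc.
\end{equation}

We measure tensors by the \emph{pointwise} quantity
$$\|S\|=\bigl(|S|^2+|\nabla S|^2+|\nabla^2S|^2\bigr)^{1/2}.$$

\begin{lemma}\label{pointwise}
There is a constant $c=c(n)\geq1$ such that every Ricci flow satisfies
$\|\Rc\|\leq c\|\Rm\|$ and
\begin{align}
\Box\|S\|^2&\leq 2|S|^2-\bigl(2-c\|\Rm\|\bigr)\|S\|^2
&&\text{for } S=\Rm,\ \Rc,\label{bernstein}\\
\ppt|\Rm|&\leq c\|\Rc\| &&\text{where } 0<|\Rm|\leq1.\label{speed}
\end{align}
\end{lemma}

\begin{proof}
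The first bound holds because $\nabla^k\Rc$ is a trace of $\nabla^k\Rm$.
Dividing \eqref{variation} by $2|\Rm|$ gives \eqref{speed}. By \eqref{heat}
and \eqref{commute},
$$\Box\nabla^kS=\sum_{j=0}^k\nabla^j\Rm*\nabla^{k-j}S,$$
so \eqref{norm} yields
$$\Box|\nabla^kS|^2\leq-2|\nabla^{k+1}S|^2+C(n)\|\Rm\|\,\|S\|^2,
\qquad k=0,1,2.$$
To get \eqref{bernstein}, add these three inequalities, discard
$-2|\nabla^3S|^2$, and substitute
$|\nabla S|^2+|\nabla^2S|^2=\|S\|^2-|S|^2$.
\end{proof}

From now on we fix the dimensional constants
$$\delta=\frac1c,\qquad L=12c^2.$$
The next lemma is the main step.

\begin{lemma}\label{gap}
Let $g(t)$, $a\leq t\leq b$, be a Ricci flow on a closed manifold, and put
$N(t)=\max_{M\times\{t\}}\|\Rm\|$. If
$$N(a)\leq\frac{\delta}{L}\qquad\text{and}\qquad
\max_{[a,b]}N=N(b)=\delta,$$
then $\displaystyle\int_a^bP\,dt\geq\frac1L$.
\end{lemma}

\begin{proof}
Since $c\|\Rm\|\leq1$ on $M\times[a,b]$, inequality \eqref{bernstein} gives
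\begin{equation}\label{damped}
\Box\|S\|^2\leq2|S|^2-\|S\|^2.
\end{equation}

First take $S=\Rm$, and choose $x$ with $\|\Rm\|(x,b)=\delta$. The function
$\|\Rm\|^2$ attains its maximum over $M\times[a,b]$ at $(x,b)$, so the left
side of \eqref{damped} is nonnegative there. Hence
\begin{equation}\label{large}
|\Rm|(x,b)\geq\frac{\delta}{\sqrt2}>\frac\delta2.
\end{equation}

Next take $S=\Rc$, and write $u=\|\Rc\|$. As $|\Rc|^2\leq Pu$, inequality
\eqref{damped} implies $\Box u^2\leq2Pu-u^2$. Let $\phi(t)$ solve the linear
equation
$$\phi'=P-\frac\phi2,\qquad\phi(a)=\frac{c\delta}{L}.$$
Since $P$ is continuous and nonnegative, $\phi$ is $C^1$ and positive.
Moreover $(\phi^2)'=2P\phi-\phi^2$, so
$$\Box(u^2-\phi^2)\leq\Bigl(\frac{2P}{u+\phi}-1\Bigr)(u^2-\phi^2).$$
The coefficient on the right is bounded, and $u\leq cN(a)\leq\phi$ at time
$a$. By the maximum principle, $u\leq\phi$ on $M\times[a,b]$. Integrating the
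equation for $\phi$, we also find
\begin{equation}\label{intphi}
\int_a^b\phi\,dt=2\phi(a)-2\phi(b)+2\int_a^bP\,dt
\leq\frac{2c\delta}{L}+2\int_a^bP\,dt.
\end{equation}

Finally, since $|\Rm|\leq\delta\leq1$, we may integrate \eqref{speed} at the
point $x$ up to time $b$. We start from time $a$, or from the last zero of
$|\Rm|(x,\cdot)$ if there is one. With \eqref{large} and \eqref{intphi}, this
gives
$$\frac\delta2<|\Rm|(x,b)\leq\frac\delta L+c\int_a^b\phi\,dt
\leq\frac{(1+2c^2)\delta}{L}+2c\int_a^bP\,dt.$$
Because $(1+2c^2)/L\leq1/4$, we conclude that
$\int_a^bP\,dt\geq\delta/(8c)\geq1/L$.
\end{proof}

\section{Summation over Time Slices}

We now apply Lemma \ref{gap} once at each scale $L^i$. Recall that the
parabolic rescaling $\tilde g(s)=\lambda g(s/\lambda)$ multiplies
$|\nabla^k\Rm|^2$ by $\lambda^{-k-2}$, and that it preserves $\int P\,dt$ over
corresponding time intervals.

\begin{proof}({\bf Theorem \ref{mt1}})
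Assume that the solution is maximal, so that $Q$ is unbounded by Hamilton's
criterion. For each integer $i\geq0$, let $N_i(t)$ be the maximum of
$\|\Rm\|$ for the metric $L^ig(t)$. That is,
$$N_i(t)^2=\max_{M\times\{t\}}\ \sum_{k=0}^2L^{-(k+2)i}|\nabla^k\Rm|^2.$$
These functions are continuous, and the formula shows that
\begin{equation}\label{scales}
Q\leq L^iN_i,\qquad N_{i+1}\leq N_i/L.
\end{equation}
In particular, every $N_i$ is unbounded, and there is $m\geq0$ such that
$N_i(0)<\delta$ for all $i\geq m$. For these $i$, let $s_i\in(0,T)$ be the
first time at which $N_i=\delta$.

Let $i>m$. On $[0,s_{i-1}]$ we have $N_i\leq\delta/L$ by \eqref{scales}.
Thus $s_{i-1}<s_i$, and the flow on $[s_{i-1},s_i]$, rescaled by $L^i$,
satisfies the hypotheses of Lemma \ref{gap}. Therefore
\begin{equation}\label{slice}
\int_{s_{i-1}}^{s_i}P\,dt\geq\frac1L.
\end{equation}
On $[0,s_i]$ we have $Q\leq L^i$, and so $\ln(1+Q)\leq i\ln(1+L)$. This bound
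exceeds $1$, so it holds for $(\ln(1+Q))^p$ as well. It follows that
$$\int_0^T\frac{P}{(\ln(1+Q))^p}\,dt
\geq\frac{1}{L\ln(1+L)}\sum_{i>m}\frac1i=\infty,$$
contrary to the hypothesis.
\end{proof}

\begin{remark}
The proof is quantitative. By \eqref{slice}, we have $s_i>t$ as soon as
$i-m>L\int_0^tP$. Hence a maximal solution satisfies
$$Q(t)\leq L^{\,m+1+L\int_0^tP(s)\,ds},$$
where $L$ depends only on $n$, and $m$ only on $n$ and the maximum of
$\|\Rm\|$ at time $0$. This recovers an exponential bound of the type in
\cite[Theorem 3.1]{wang} and \cite{cw}.
\end{remark}

\section{Uniform-Growth Condition}

The hypothesis of Theorem \ref{mt2} is a statement about blow-up limits, so
here a limit has to be taken. We claim no new idea in this section. We apply
the time slice argument of \cite[Section 3]{ct} to $\RR$ and finish with the
harmonic series, which makes a mean value inequality unnecessary.

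Two standard facts about a maximal solution on a closed manifold are used.
\begin{itemize}
\item[(a)] Every sequence \eqref{blowup} has a subsequence that converges
smoothly, in the pointed Cheeger--Gromov sense, to a singularity model. This
follows from \cite{Hcomp,perelman}; see \cite[Chapter 8]{cln}.
\item[(b)] If $t_0\leq t<T$ and $16Q(t_0)(t-t_0)<1$, then $Q(t)\leq2Q(t_0)$;
see \cite[Lemma 6.1]{cln}.
\end{itemize}
For $\lambda>Q(0)$, let $\tau(\lambda)$ be the first time at which
$Q=\lambda$. Note that $\tau(\lambda)\to T$ as $\lambda\to\infty$.

\begin{lemma}\label{scalargap}
For a maximal solution with uniform growth, there is $B\geq1$ such that
$$\int_{\tau(\lambda)-B/\lambda}^{\tau(\lambda)}\int_M|\RR|^{n/2+1}\,d\mu\,dt
\geq\frac1B$$
for all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
Otherwise, for each integer $j\geq1$ the inequality with $B=j$ fails for
some $\lambda_j\geq j$ satisfying $\lambda_j\tau(\lambda_j)\geq j$. Form the
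sequence \eqref{blowup} with $t_j=\tau(\lambda_j)$, and use (a) to pass to a
singularity model. The integral is invariant under parabolic rescaling, so
the $j$-th rescaled flow satisfies
$$\int_{-j}^0\int_M|\RR|^{n/2+1}\,d\mu\,ds<\frac1j.$$
By smooth convergence, $|\RR|^{n/2+1}$ has integral zero over every compact
subset of the limiting space-time. Thus the model has $\RR\equiv0$, which
Definition \ref{unigrowth} excludes.
\end{proof}

\begin{proof}({\bf Theorem \ref{mt2}})
Assume that the solution on $[0,T)$ is maximal. Take $B$ from Lemma
\ref{scalargap}, put $K=16B$, and let $\tau_i=\tau(K^i)$ for large $i$. Since
$K>2$, fact (b) gives
$$\tau_i-\tau_{i-1}\geq\frac{1}{16K^{i-1}}=\frac{B}{K^i}.$$
So the integral of $|\RR|^{n/2+1}$ over $M\times[\tau_{i-1},\tau_i]$ is at
least $1/B$ for all large $i$. On this set $|\RR|\leq nK^i$, and hence
$(\ln(1+|\RR|))^p\leq i\ln(1+nK)$. For some $i_0$ we therefore have
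$$\int_0^T\int_M\frac{|\RR|^{n/2+1}}{(\ln(1+|\RR|))^p}\,d\mu\,dt
\geq\frac{1}{B\ln(1+nK)}\sum_{i\geq i_0}\frac1i=\infty,$$
contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bando}
S. Bando, \emph{Real analyticity of solutions of Hamilton's equation},
Math. Z. \textbf{195} (1987), 93--97.

\bibitem{ct}
X. Cao and H. Tran, \emph{Mean value inequalities and conditions to extend
Ricci flow}, arXiv:1303.4492. Statement numbers refer to the version of
March 2013.

\bibitem{cw}
X. Chen and B. Wang, \emph{On the conditions to extend Ricci flow (III)},
Int. Math. Res. Not. IMRN 2013, no. 10, 2349--2367.

\bibitem{cln}
B. Chow, P. Lu and L. Ni, \emph{Hamilton's Ricci flow}, Graduate Studies in
Mathematics 77, American Mathematical Society, 2006.

\bibitem{do}
A. Deruelle and T. Ozuch, \emph{Dynamical (in)stability of Ricci-flat ALE
metrics along Ricci flow}, arXiv:2104.10630.

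\bibitem{H3}
R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hcomp}
R. S. Hamilton, \emph{A compactness property for solutions of the Ricci
flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem{he}
F. He, \emph{Remarks on the extension of the Ricci flow}, arXiv:1206.0524.

\bibitem{hsu}
S.-Y. Hsu, \emph{Another proof of the local curvature estimate for the Ricci
flow}, arXiv:1704.02209.

\bibitem{kmw}
B. Kotschwar, O. Munteanu and J. Wang, \emph{A local curvature estimate for
the Ricci flow}, arXiv:1512.04501.

\bibitem{perelman}
G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric
applications}, arXiv:math/0211159.

\bibitem{sesum}
N. Sesum, \emph{Curvature tensor under the Ricci flow}, Amer. J. Math.
\textbf{127} (2005), 1315--1324.

\bibitem{shi}
W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds},
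J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{topping}
P. Topping, \emph{Lectures on the Ricci flow}, London Mathematical Society
Lecture Note Series 325, Cambridge University Press, 2006.

\bibitem{wang}
B. Wang, \emph{On the conditions to extend Ricci flow (II)},
arXiv:1107.5107.

\end{thebibliography}

\end{document}
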